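# A short proof of the classification of homogeneous special pseudo-Kähler manifolds of semisimple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseevsky and Cortés classified the homogeneous special pseudo-Kähler manifolds of real semisimple groups with compact stabilizer. We give a short proof using only textbook Lie theory. The Lagrangian condition determines all weights of the symplectic module, which reduces the complex classification almost entirely to minuscule modules. One sign then decides which real forms occur. The proof also finds one infinite family and three further cases, all with indefinite metric, that are missing from the original list.

## 1. The theorem

Let $(V,\omega)$ be a complex symplectic vector space. Let $\tau$ be a compatible real structure, that is, an antilinear involution with $\omega(\tau x,\tau y)=\overline{\omega(x,y)}$. Compatibility is equivalent to the form
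$$\gamma(x,y)=i\,\omega(x,\tau y)$$
being Hermitian.

A *special cone* is a connected $\mathbb C^*$-invariant complex Lagrangian submanifold $\mathcal C\subset V$ such that $\gamma$ is nondegenerate on both $\mathbb Cv$ and $T_v\mathcal C$ for every $v\in\mathcal C$. Its projectivization $M=P(\mathcal C)$ is a *special pseudo-Kähler manifold*. The metric is $\gamma/\gamma(v,v)$, restricted to
$$T_{[v]}M\cong\{x\in T_v\mathcal C:\gamma(x,v)=0\}.$$
We call $M$ *homogeneous* if it is an orbit of a closed subgroup $G\subset\operatorname{Aut}(V,\omega,\tau)$.

We assume $\dim M>0$. Since $M$ is connected, we may take $G$ connected. We write $\mathfrak g_0$ and $\mathfrak h_0$ for the Lie algebras of $G$ and of a stabilizer, and drop the subscript for complexifications. The algebra $\mathfrak{sp}_k$ has rank $k$.

In Table 1, $k\ge1$, $Q^k$ is the compact quadric, and signatures are complex and written (positive, negative). We put $V=U\oplus U^*$ in the rows marked †, and $V=U$ otherwise.

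**Table 1.**

| | $\mathfrak g_0$ | $U$ | $\mathfrak h_0$ | signature | symmetric space |
|---|---|---|---|---|---|
| i † | $\mathfrak{su}(k+1)$ | $\mathbb C^{k+1}$ | $\mathfrak u(k)$ | $(k,0)$ | $\mathbb CP^k$ |
| ii † | $\mathfrak{sp}(k+1)$ | $\mathbb C^{2k+2}$ | $\mathfrak u(1)+\mathfrak{sp}(k)$ | $(2k+1,0)$ | $\mathbb CP^{2k+1}$ |
| iii † | $\mathfrak{su}(1,k)$ | $\mathbb C^{k+1}$ | $\mathfrak u(k)$ | $(0,k)$ | $\mathbb CH^k$ |
| iv | $\mathfrak{sl}_2(\mathbb R)$ | $\mathrm{Sym}^3\mathbb C^2$ | $\mathfrak u(1)$ | $(0,1)$ | $\mathbb CH^1$ |
| v | $\mathfrak{su}(3,3)$ | $\Lambda^3\mathbb C^6$ | $\mathfrak s(\mathfrak u(3)+\mathfrak u(3))$ | $(0,9)$ | $\mathrm{SU}_{3,3}/\mathrm S(\mathrm U_3\mathrm U_3)$ |
| vi | $\mathfrak{sp}_3(\mathbb R)$ | $\Lambda^3_0\mathbb C^6$ | $\mathfrak u(3)$ | $(0,6)$ | $\mathrm{Sp}_3(\mathbb R)/\mathrm U_3$ |
| vii | $\mathfrak{so}^*(12)$ | half-spin | $\mathfrak u(6)$ | $(0,15)$ | $\mathrm{SO}^*_{12}/\mathrm U_6$ |
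| viii | $\mathfrak e_{7(-25)}$ | $\mathbb C^{56}$ | $\mathfrak u(1)+\mathfrak e_6$ | $(0,27)$ | $\mathrm E_{7(-25)}/\mathrm E_6\mathrm{SO}_2$ |
| ix | $\mathfrak{sl}_2(\mathbb R)+\mathfrak{so}(2,k)$ | $\mathbb C^2\otimes\mathbb C^{k+2}$ | $\mathfrak u(1)^2+\mathfrak{so}(k)$ | $(0,k+1)$ | $\mathbb CH^1\times\mathrm{SO}_{2,k}/\mathrm{SO}_2\mathrm{SO}_k$ |
| x | $\mathfrak{so}(1,10)$ | spin | $\mathfrak u(5)$ | $(10,5)$ | $\mathrm{SO}_{2,10}/\mathrm U_{1,5}$ |
| xi † | $\mathfrak{sp}(1,k)$ | $\mathbb C^{2k+2}$ | $\mathfrak u(1)+\mathfrak{sp}(k)$ | $(1,2k)$ | $\mathrm{SU}_{2,2k}/\mathrm S(\mathrm U_1\mathrm U_{1,2k})$ |
| xii | $\mathfrak{sl}_2(\mathbb R)+\mathfrak g_{2(2)}$ | $\mathbb C^2\otimes\mathbb C^7$ | $\mathfrak u(1)+\mathfrak u(2)$ | $(1,5)$ | $\mathbb CH^1\times\mathrm{SO}_{3,4}/\mathrm{SO}_2\mathrm{SO}_{1,4}$ |
| xiii | $\mathfrak{sl}_2(\mathbb R)+\mathfrak{so}(k+2)$ | $\mathbb C^2\otimes\mathbb C^{k+2}$ | $\mathfrak u(1)^2+\mathfrak{so}(k)$ | $(k,1)$ | $\mathbb CH^1\times Q^k$ |
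| xiv | $\mathfrak{sl}_2(\mathbb R)+\mathfrak g_2^{\rm cpt}$ | $\mathbb C^2\otimes\mathbb C^7$ | $\mathfrak u(1)+\mathfrak u(2)$ | $(5,1)$ | $\mathbb CH^1\times Q^5$ |
| xv | $\mathfrak{sl}_2(\mathbb R)+\mathfrak{so}(7)$ | $\mathbb C^2\otimes{}$spin | $\mathfrak u(1)+\mathfrak u(3)$ | $(6,1)$ | $\mathbb CH^1\times\mathrm{SO}_8/\mathrm U_4$ |
| xvi | $\mathfrak{su}(2)+\mathfrak{so}(1,6)$ | $\mathbb C^2\otimes{}$spin | $\mathfrak u(1)+\mathfrak u(3)$ | $(4,3)$ | $\mathbb CP^1\times\mathrm{SO}_{2,6}/\mathrm U_{1,3}$ |

Identity components are understood in the last column.

**Theorem.**

**(A)** *For any row, let $G\subset GL(V)$ be the connected group with Lie algebra $\mathfrak g_0$. Let $X\subset P(U)$ be the orbit of a highest weight line under the complexified group. Then $V$ has a $G$-invariant compatible pair $(\omega,\tau)$ for which the cone over $X$ is Lagrangian. The group $G$ has an open orbit on $X$ whose stabilizer is compact and connected, with Lie algebra $\mathfrak h_0$. Every open orbit with compact stabilizer is a homogeneous special pseudo-Kähler manifold.*

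**(B)** *Conversely, every homogeneous special pseudo-Kähler manifold of a real semisimple group with compact stabilizer arises in this way. Its row determines it up to holomorphic isometry. It has the listed signature and is an open subset of the listed pseudo-Hermitian symmetric space, suitably scaled on each irreducible factor. In the definite cases i–ix it is the whole space.*

## 2. Earlier work and what is new

**The statement.** With only rows i–xii, this is the main theorem of Alekseevsky and Cortés [AC, Theorem 5]. Our references are to the arXiv version. Its completeness assertion is false as printed, and rows xiii–xvi must be added.

Here is the smallest omitted example. Take $V=\mathbb C^2\otimes\mathbb C^3$ and $\omega=\det\otimes q$, where $q$ is the standard symmetric form. Let $\tau$ be complex conjugation, and put
$$\mathcal C=\{a\otimes b:\ i\det(a,\bar a)>0,\ q(b,b)=0,\ b\ne0\}.$$
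The tangent space $(a\otimes b^\perp)\oplus\mathbb C(\bar a\otimes b)$ is Lagrangian. Its two summands are $\gamma$-orthogonal, the first positive and the second negative. The group $\mathrm{SL}_2(\mathbb R)\times\mathrm{SO}_3$ acts transitively on $P(\mathcal C)=\mathbb CH^1\times\mathbb CP^1$ with compact stabilizer. The signature $(1,1)$ does not occur in rows i–xii.

The omissions come from compact orthogonal factors and from the classical transitive action of $\mathrm{Spin}_7$ on $Q^6$. They do not affect the definite cases.

**Earlier proofs.** The proof in [AC] first constructs an open embedding into a flag manifold. It then uses three substantial inputs:

1. Onishchik's classification of transitive actions on projective spaces and quadrics.
2. An enumeration of the irreducible symplectic modules of simple Lie algebras with $\dim V\le\dim\mathfrak g-\operatorname{rk}\mathfrak g+2$, left as a "straightforward (but long) exercise".
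3. Tits's tables of real representations.

The complex part was later reconsidered as the classification of homogeneous Legendrian varieties. Landsberg and Manivel [LM, §2], who also allow non-equivariant embeddings, use a Chern class identity, the Kobayashi–Ochiai theorem, Snow's computation of Fano indices, and a check of the remaining candidates. Buczyński [Bu, Theorem 5.11] gives a representation-theoretic proof. Related classifications are those of Bedulli, Gori and Podestà [BGP] in $\mathbb HP^n$, and of Friedman and Laza [FL] for variations of Hodge structure over Hermitian symmetric domains. As far as I know, only [AC] treats the real groups in arbitrary signature.

**The new proof.** We use none of inputs 1–3 and no result of the papers just cited. Lemma 1 finds the highest weight vector by a dimension count. Lemma 2 is the main simplification: one short argument replaces inputs 1 and 2 together. Lemma 3 replaces input 3 by a parity condition.

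We assume highest weight theory, Cartan decompositions, the root systems, the list of minuscule modules, and the dimensions and invariant forms of the familiar modules in Table 1. See [Bo, Kn].

Several ideas are borrowed. The moment map argument is due to Kirillov, Kostant and Souriau and is used in [AC]. The dimension count for tensor products and the reading of signatures from roots are adapted from [AC]. The duality between the tangent and normal spaces of a Lagrangian cone is also the starting point of [LM] and [Bu]. Lemma 3 is a form of the classical reality criterion of É. Cartan and Karpelevich. We prove what we use of each.

**Notation.** Let $\mathfrak g\ne0$ be complex semisimple, with Cartan subalgebra $\mathfrak t$ and root vectors $e_\alpha$. For a faithful irreducible module $U$ with highest weight $\lambda$ and highest weight vector $v$, put
$$\Phi=\{\alpha\text{ a root}:\lambda(\alpha^\vee)>0\},\qquad n=|\Phi|,\qquad d=\dim U,\qquad L=\mathfrak gv.$$
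The space $L$ is the tangent space at $v$ to the cone over $X$. It has the basis $v$, $e_{-\alpha}v$ $(\alpha\in\Phi)$. In particular $\dim X=n$.

## 3. The base point is a highest weight line

**Lemma 1.** *Let $M=G[v]$ be as in* (B), *with stabilizer $H$. Then the Lie algebra $\mathfrak t_0$ of a maximal torus of $H$ is a Cartan subalgebra of $\mathfrak g_0$. The vector $v$ is a highest weight vector of a faithful irreducible submodule $U\subset V$, and $T_v\mathcal C=L$. The roots of $\mathfrak h$ are those orthogonal to $\lambda$. Finally, either $U=V$, or $U=L$ and $V\cong U\oplus U^*$.*

*Proof.* Put $\langle\,,\rangle=\gamma/\gamma(v,v)$ and $\lambda(A)=\langle Av,v\rangle$. This is imaginary for $A\in\mathfrak g_0$, so $\lambda=i\kappa(z,\cdot)$ for some $z\in\mathfrak g_0$, where $\kappa$ is the Killing form.

The vectors $A'=Av-\lambda(A)v$, for $A\in\mathfrak g_0$, fill $T_{[v]}M$. Elements of $\mathfrak g_0$ are skew-adjoint, so
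$$i\kappa([z,A],B)=\lambda([A,B])=\langle Av,Bv\rangle-\langle Bv,Av\rangle=2i\operatorname{Im}\langle A',B'\rangle .$$
The metric is nondegenerate, so $[z,A]=0$ if and only if $A'=0$. Thus $\mathfrak h_0$ is the centralizer of $z$.

In particular $z$ is central in $\mathfrak h_0$, so $z\in\mathfrak t_0$. Anything commuting with $\mathfrak t_0$ therefore lies in $\mathfrak h_0$, and hence in $\mathfrak t_0$. So $\mathfrak t_0$ is a Cartan subalgebra. The vector $v$ has weight $\lambda|_{\mathfrak t}$, which we again call $\lambda$, and the roots of $\mathfrak h$ are those orthogonal to $\lambda$. Defining $\Phi$ as above, we get $\dim_{\mathbb R}M=2|\Phi|$.

The complex space $T_v\mathcal C$ contains $\mathfrak gv$ and has dimension $|\Phi|+1$. By $\mathfrak{sl}_2$-theory, $e_{-\alpha}v\neq0$ for $\alpha\in\Phi$. These vectors and $v$ have distinct weights, so they form a basis of $T_v\mathcal C$. For a root $\beta\notin\Phi$, the weight $\lambda-\beta$ does not occur in this basis, so $e_{-\beta}v=0$. Hence $v$ is a highest weight vector for any positive system making $\lambda$ dominant. It generates an irreducible submodule $U\supset L=T_v\mathcal C$.

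The $\omega$-orthogonal space of $U$ is a submodule, and $U^\omega\subset L^\omega=L\subset U$. So either $U^\omega=0$ and $U=V$, or $U^\omega=L=U$ and $V/U\cong U^*$. In both cases $U$ is faithful because $V$ is. ∎

## 4. The modules

**Lemma 2.** *Let $\mathfrak g\subset\mathfrak{gl}(U)$ be nonzero, semisimple and irreducible.*

**(a)** *If $L=U$, then $\mathfrak g$ is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$.*

**(b)** *If $U$ is orthogonal, then $n\le d-2$. If equality holds, then $\mathfrak g$ is $\mathfrak{so}(U)$, or $\mathfrak g_2$ on $\mathbb C^7$, or $\mathfrak{so}_7$ on its spin module.*

**(c)** *If $U$ is symplectic and $L$ is Lagrangian, then either $\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak g''$ and $U=\mathbb C^2\otimes U''$, with $U''$ an equality case of* (b), *or $(\mathfrak g,U)$ is one of*
$$(\mathfrak{sl}_2,\mathrm{Sym}^3\mathbb C^2),\quad(\mathfrak{sl}_6,\Lambda^3\mathbb C^6),\quad(\mathfrak{sp}_3,\Lambda_0^3\mathbb C^6),$$
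$$(\mathfrak{so}_{12},\text{half-spin}),\quad(\mathfrak e_7,\mathbb C^{56}),\quad(\mathfrak{so}_{11},\text{spin}).$$

*Proof.* An invariant symmetric form $q$ satisfies $q(Av,v)=0$ for all $A\in\mathfrak g$. So $L\subset v^\perp$, which is the inequality in (b). From now on, (b) refers to the equality case $L=v^\perp$.

In the three cases, the $\mathfrak t$-module $U/L$ is $0$, $(\mathbb Cv)^*$ and $L^*$ respectively. This gives the following rule.

> **(∗)** Let $\mu$ be a weight of $U$ such that $\lambda-\mu$ is neither a root nor zero. In (a) there is no such weight. In (b), $\lambda+\mu=0$. In (c), $\lambda+\mu$ is a root or zero.

*Step 1: $\mathfrak g$ is not simple.* Write $\mathfrak g=\mathfrak g'\oplus\mathfrak g''$ with nonzero ideals, and $U=U'\otimes U''$. Then $n=n'+n''$. For $\alpha'\in\Phi'$ and $\alpha''\in\Phi''$, rule (∗) applies to $\mu=\lambda-\alpha'-\alpha''$. This excludes (a). In (b) it forces $\alpha'=2\lambda'$ and $\alpha''=2\lambda''$. Hence $n=2$, $d=4$ and $\mathfrak g=\mathfrak{so}_4$.

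In (c), one factor, say $U'$, is symplectic and the other is orthogonal. Since $n'\le d'-1$ and $1\le n''\le d''-2$, we have
$$d'd''=2(1+n'+n'')\le2d'+2d''-4.$$
Thus $(d'-2)(d''-2)\le0$. So $d'=2$, $n'=1$ and $n''=d''-2$, as claimed.

*Step 2: $\mathfrak g$ is simple and $\lambda(\alpha^\vee)\ge2$ for some root $\alpha$.* Now $e_{-\alpha}^2v\ne0$, and (∗) applies to $\mu=\lambda-2\alpha$. This excludes (a).

In (b), it shows that $\lambda=\alpha$ is a root. Rank one gives $\mathfrak{so}_3$. In higher rank there are roots $\nu\ne\pm\lambda$ of the same length as $\lambda$. For each such $\nu$, both $\pm\nu$ are Weyl conjugate to $\lambda$, so both $\lambda\pm\nu$ are roots by (∗). One of these is longer than $\lambda$, so $\lambda$ is the dominant short root of a system with two root lengths. In $C_k$ $(k\ge3)$ and $F_4$ we could choose $\nu$ at angle $60^\circ$ to $\lambda$. Then $|\lambda+\nu|^2=3|\lambda|^2$, which is too long for a root. This leaves $\mathfrak{so}_{2k+1}$ on $\mathbb C^{2k+1}$ and $\mathfrak g_2$ on $\mathbb C^7$.

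In (c), it shows that $2(\lambda-\alpha)$ is a root or zero. If it were zero, $e_{-\alpha}^2v$ would span the lowest weight space, which pairs nontrivially with $v$. But
$$\omega(e_{-\alpha}^2v,v)=-\omega(e_{-\alpha}v,e_{-\alpha}v)=0.$$
So the weight $\lambda-\alpha$ is half a root. The Cartan matrices show that half a root is integral only for the long roots of $C_k$ $(k\ge1$, with $C_1=A_1)$.

The roots of $C_k$ are the vectors in $\mathbb Z^k$ of $\ell^1$-norm $2$. Write $\lambda=(a_1,\dots,a_k)$ with $a_1\ge\dots\ge a_k\ge0$. The hypothesis of this step gives $\sum a_j\ge2$. The vector $\nu=(0,\dots,0,1)$ is Weyl conjugate to $\lambda-\alpha$, so it is a weight. Since $\lambda+\nu$ has norm at least $3$, rule (∗) shows that $\lambda-\nu$ is a root. This forces $a_k\ge1$ and $\sum a_j=3$, so
$$\lambda=(3),\quad(2,1),\quad\text{or}\quad(1,1,1).$$
For $\lambda=(2,1)$, the conjugate weight $(1,-2)$ violates (∗). The other two give $\mathrm{Sym}^3\mathbb C^2$ and $\Lambda^3_0\mathbb C^6$.

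*Step 3: $\mathfrak g$ is simple and $\lambda(\alpha^\vee)\le1$ for all roots.* This says that $\lambda$ is minuscule. Up to automorphisms of $\mathfrak g$, the minuscule modules are the following [Bo, Ch. VIII, §7.3].

| module | $d$ | $n$ | $d=n+1$ | $d=n+2$ | self-dual and $d=2n+2$ |
|---|---|---|---|---|---|
| $\mathfrak{sl}_{a+b}$ on $\Lambda^a\mathbb C^{a+b}$, $1\le a\le b$ | $\binom{a+b}a$ | $ab$ | $a=1$ | $a=b=2$ | $a=b=3$ |
| $\mathfrak{sp}_k$ on $\mathbb C^{2k}$, $k\ge2$ | $2k$ | $2k-1$ | yes | no | no |
| $\mathfrak{so}_{2k}$ on $\mathbb C^{2k}$, $k\ge4$ | $2k$ | $2k-2$ | no | yes | no |
| spin of $\mathfrak{so}_{2k+1}$, half-spin of $\mathfrak{so}_{2k+2}$, $k\ge3$ | $2^k$ | $k(k+1)/2$ | no | $k=3$ | $k=5$ |
| $\mathfrak e_6$ | $27$ | $16$ | no | no | no |
| $\mathfrak e_7$ | $56$ | $27$ | no | no | yes |

For the first row, use
$$d=\sum_j\binom aj\binom bj=1+ab+\binom a2\binom b2+\cdots.$$
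Self-duality means $a=b$. Then $a=1,2$ fail directly. For $a\ge3$ the first two and last two terms already sum to $2n+2$, so $a=3$. For the fourth row, $k=3,4,5$ give $(d,n)=(8,6),(16,10),(32,15)$, and $2^k>k(k+1)+2$ for $k\ge6$.

Finally, $\mathfrak{sl}_4$ on $\Lambda^2\mathbb C^4$ and $\mathfrak{so}_8$ on a half-spin module both equal $\mathfrak{so}(U)$. ∎

## 5. The real forms

Recall how real forms with a compact Cartan subalgebra $\mathfrak t_0$ are described. A Cartan involution fixing $\mathfrak t_0$ multiplies $e_\alpha$ by $\varepsilon(\alpha)$, where $\varepsilon$ is a homomorphism from the root lattice to $\{\pm1\}$. If $\mathfrak g_0=\mathfrak k_0\oplus\mathfrak p_0$ is the Cartan decomposition, then $\mathfrak g_c=\mathfrak k_0\oplus i\mathfrak p_0$ is a compact form. Conversely, every $\varepsilon$ defines a real form in this way, starting from $\mathfrak g_c$. The triple $(\mathfrak g_0,U,[v])$ is determined up to isomorphism by the root system, $\lambda$ and $\varepsilon$.

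**Lemma 3.**

**(a)** *There is a unique $\mathfrak g_0$-invariant Hermitian form on $U$ with $\langle v,v\rangle=1$. Distinct weight spaces are orthogonal, and the form is definite of sign $\varepsilon(\lambda-\mu)$ on $U_\mu$.*

**(b)** *A symplectic $U$ has a $\mathfrak g_0$-invariant real structure if and only if $\varepsilon(2\lambda)=-1$. In that case it has an invariant compatible pair $(\omega,\tau)$ with $\gamma=\langle\,,\rangle$.*

*Proof.* (a) Let $(\,,)$ be the $\mathfrak g_c$-invariant inner product with $(v,v)=1$. Let $S$ act on $U_\mu$ by $\varepsilon(\lambda-\mu)$. Elements of $\mathfrak k_0$ are skew-adjoint and commute with $S$. Elements of $\mathfrak p_0$ are self-adjoint and anticommute with $S$. Hence $\langle x,y\rangle=(x,Sy)$ is invariant. Uniqueness follows from Schur's lemma.

(b) Define an antilinear map $J$ by $\omega(x,Jy)=(x,y)$. It commutes with $\mathfrak g_c$, so $J^2$ is a scalar $c$. Since
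$$(Jy,Jy)=c\,\omega(Jy,y)=-c\,(y,y),$$
we have $c<0$. Rescale $\omega$ so that $c=-1$.

Like $S$, the map $J$ commutes with $\mathfrak k_0$ and anticommutes with $\mathfrak p_0$. So $JS$ commutes with $\mathfrak g_0$. By Schur's lemma, every antilinear map commuting with $\mathfrak g_0$ is $aJS$ for some $a\in\mathbb C$. Since $J$ sends $U_\mu$ to $U_{-\mu}$, on $U_\mu$ we have
$$(aJS)^2=-|a|^2\varepsilon(\lambda+\mu)\,\varepsilon(\lambda-\mu)=-|a|^2\varepsilon(2\lambda).$$
This proves the criterion. When it holds, take $\tau=-iJS$. Then $\gamma(x,y)=(x,Sy)=\langle x,y\rangle$ is Hermitian, so $\tau$ is compatible. ∎

## 6. Proof of the theorem

### Part (B): the list

Lemma 1 places $U$ in case (a) or (c) of Lemma 2. Choose a maximal compact subgroup containing $H$. Then $\varepsilon=1$ on the roots orthogonal to $\lambda$.

For each module in Lemma 2, every simple ideal has exactly one simple root not orthogonal to $\lambda$. Call it the *marked* root. Call its coefficient in an element of the root lattice the *level* of that element. Each simple ideal thus has just two possible real forms: the compact one, with $\varepsilon=1$, and the one with $\varepsilon=(-1)^{\rm level}$. The latter is identified by its maximal compact subalgebra, whose roots are those of even level. The Dynkin diagram of $\mathfrak h_0$ is obtained by deleting the marked nodes.

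**Table 2.** Each row refers to one simple ideal and its tensor factor.

| factor | number of roots in $\Phi$ of level $1,2,3$ | level of $2\lambda$ | noncompact form |
|---|---|---|---|
| $\mathfrak{sl}_{k+1}$ on $\mathbb C^{k+1}$ | $k,\ 0,\ 0$ | $1$ if $k=1$ | $\mathfrak{su}(1,k)$ |
| $\mathfrak{sp}_{k+1}$ on $\mathbb C^{2k+2}$ | $2k,\ 1,\ 0$ | not needed | $\mathfrak{sp}(1,k)$ |
| $\mathfrak{so}_{k+2}$ on $\mathbb C^{k+2}$, $k\neq2$ | $k,\ 0,\ 0$ | $2$ | $\mathfrak{so}(2,k)$ |
| $\mathfrak g_2$ on $\mathbb C^7$ | $2,\ 1,\ 2$ | $4$ | $\mathfrak g_{2(2)}$ |
| spin of $\mathfrak{so}_{2k+1}$, $k=3,5$ | $k,\ \binom k2,\ 0$ | $k$ | $\mathfrak{so}(1,2k)$ |
| modules of rows iv–viii | $n,\ 0,\ 0$ | $3$ | as in Table 1 |

These entries are read from the standard root coordinates. For the spin modules, the level is the coordinate sum and $2\lambda=(1,\dots,1)$. For $\mathfrak g_2$, we have $\lambda=2\alpha_1+\alpha_2$ with $\alpha_1$ marked. In rows iv–viii, $n=1,9,6,15,27$, and $2\lambda$ is respectively
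$$3\alpha,\qquad(1,1,1,-1,-1,-1),\qquad(2,2,2),\qquad(1,1,1,1,1,1),$$
$$2\alpha_1+3\alpha_2+4\alpha_3+6\alpha_4+5\alpha_5+4\alpha_6+3\alpha_7\quad(\alpha_7\text{ marked}).$$

If $U=L$, the two real forms of each algebra in Lemma 2(a) give rows i, ii, iii and xi.

If $U=V$, Lemma 3(b) says that *the levels of $2\lambda$ on the noncompact ideals have odd sum*. This leaves the following possibilities.

- If $\mathfrak g$ is simple, the real form must be noncompact. This gives rows iv–viii and x.
- For $\mathfrak{sl}_2+\mathfrak{so}_{k+2}$ on $\mathbb C^2\otimes\mathbb C^{k+2}$ $(k\ne2)$, and for $\mathfrak{sl}_2+\mathfrak g_2$, the first ideal is noncompact and the second has either form. This gives rows ix, xii, xiii and xiv.
- For $\mathfrak{sl}_2+\mathfrak{so}_4=\mathfrak{sl}_2^{\oplus3}$, three ideals or one ideal are noncompact. After permuting the factors, this gives rows ix and xiii with $k=2$.
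- For $\mathfrak{sl}_2+\mathfrak{so}_7$ on $\mathbb C^2\otimes{}$spin, exactly one ideal is noncompact. This gives rows xv and xvi.

### Part (B): the metric

By the uniqueness in Lemma 3(a), $\gamma/\gamma(v,v)=\langle\,,\rangle$ on $U$. So the row determines $M$ with its metric. The vectors $e_{-\alpha}v$ $(\alpha\in\Phi)$ form an orthogonal basis of $T_{[v]}M$, with signs $\varepsilon(\alpha)$. Table 2 now gives all the signatures.

The module $U$, the vector $v$ and the form $\langle\,,\rangle$ are tensor products over the simple ideals. Hence $M$ is the metric product of the corresponding orbits, and we may treat one ideal at a time.

If every root in $\Phi$ has level $1$, then $(-1)^{\rm level}$ defines an involution of $\mathfrak g_0$ with fixed algebra $\mathfrak h_0$. The orbit is then the listed irreducible Hermitian symmetric space, whose invariant metric is unique up to scale.

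For the three remaining kinds of factor, a larger group preserves $\langle\,,\rangle$.

- **Symplectic factors.** The form on $U=L$ has signature $(2k+2,0)$ or $(2,2k)$. Under its special unitary group, the positive line $[v]$ has orbit $\mathbb CP^{2k+1}$ or $\mathrm{SU}_{2,2k}/\mathrm S(\mathrm U_1\mathrm U_{1,2k})$.

- **Factors of type $G_2$.** Use $\mathfrak g_2^{\rm cpt}\subset\mathfrak{so}(7)$ and $\mathfrak g_{2(2)}\subset\mathfrak{so}(3,4)$. By uniqueness, we can scale the invariant real symmetric form $q$ so that $\langle x,y\rangle=q(x,\bar y)$. The weights lie $0,1,1,2,3,3,4$ levels below $\lambda$, so $q$ has signature $(7,0)$ or $(3,4)$. Since $q(v,v)=0$ and $\langle v,v\rangle=1$, the line $[v]$ corresponds to the oriented positive plane spanned by $\operatorname{Re}v$ and $\operatorname{Im}v$. Its orbit is $Q^5$ or $\mathrm{SO}_{3,4}/\mathrm{SO}_2\mathrm{SO}_{1,4}$.

- **Spin factors.** Use $\mathfrak{so}(2k+1)\subset\mathfrak{so}(2k+2)$ and $\mathfrak{so}(1,2k)\subset\mathfrak{so}(2,2k)$. The spin module extends to a half-spin module. The larger algebra has the compact Cartan subalgebra $\mathfrak t_0\oplus\mathfrak{so}(2)$. By Lemma 3(a) it preserves a nonzero Hermitian form, which is a multiple of $\langle\,,\rangle$ by uniqueness. With the extra plane suitably oriented, $v$ is the pure spinor of weight $(\frac12,\dots,\frac12)$. The orbit of $[v]$ is $\mathrm{SO}_{2k+2}/\mathrm U_{k+1}$ or $\mathrm{SO}_{2,2k}/\mathrm U_{1,k}$.

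These larger orbits are pseudo-Hermitian symmetric spaces, on which $\langle\,,\rangle$ induces an invariant metric. Their complex dimensions are $2k+1$, $5$ and $k(k+1)/2$, which equal $n$ in each case. So the original orbit is open in the larger one, and equals it when $G$ is compact. This proves (B).

### Part (A)

Fix a row, with its $\lambda$ and $\varepsilon$ as above. The group $G$ is closed in $GL(V)$, as is every connected semisimple linear group.

*The pair $(\omega,\tau)$.* In the rows marked †, the form $\langle\,,\rangle$ identifies $U^*$ with the conjugate module $\bar U$. Let $\tau$ exchange $U$ and $\bar U$. Declare both summands isotropic, and set $\omega(x,\tau y)=-i\langle x,y\rangle$ for $x,y\in U$. In the other rows, $U$ is symplectic and $\varepsilon(2\lambda)=-1$, so Lemma 3(b) applies. In all cases we obtain an invariant compatible pair with $\gamma|_U=\langle\,,\rangle$.

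*The cone is Lagrangian.* In every row $\dim V=2n+2$. By homogeneity it suffices to show that $L$ is isotropic. In the rows marked †, $L=U$. In the tensor product rows, write $v=v'\otimes v''$. Then
$$L=\mathbb C^2\otimes v''+v'\otimes(v'')^\perp,$$
which is isotropic for $\det\otimes q$ because $q(v'',v'')=0$.

In rows iv–viii and x, two basis vectors of $L$ can pair nontrivially only if $2\lambda=\alpha+\beta$ with $\alpha,\beta\in\Phi\cup\{0\}$. Table 2 excludes this. In rows iv–viii the left side has level $3$ and the right side level at most $2$. In row x these numbers are $5$ and $4$.

*The open orbit.* Define $z$ by $\langle Av,v\rangle=i\kappa(z,A)$. Weight spaces are orthogonal, so $z\in\mathfrak t_0$. The centralizer of $z$ in $\mathfrak g_0$ is $\mathfrak h_0\subset\mathfrak k_0$, and the stabilizer of $[v]$ lies in $Z_G(z)$.

Write an element of $Z_G(z)$ as $u\exp A$, with $A\in\mathfrak p_0$ and $u$ in the maximal compact subgroup $K$. Then $e^{\operatorname{ad}A}z\in\mathfrak k_0$, so its $\mathfrak p_0$-component $\sinh(\operatorname{ad}A)z$ vanishes. Since $\operatorname{ad}A$ is diagonalizable over $\mathbb R$, this gives $[A,z]=0$. Hence $A\in\mathfrak h_0\cap\mathfrak p_0=0$.

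Thus $Z_G(z)=Z_K(z)$. This is the centralizer of a torus in a compact connected group, so it is compact and connected. Its Lie algebra $\mathfrak h_0$ preserves $[v]$, so it is exactly the stabilizer of $[v]$. The orbit has real dimension $2n$ and is therefore open in $X$.

*Every open orbit with compact stabilizer is special.* The complexified Lie algebra of a stabilizer is the intersection of a parabolic subalgebra with its complex conjugate. Any two parabolic subalgebras share a Cartan subalgebra. So a compact stabilizer has full rank and contains a conjugate of the torus $T=\exp\mathfrak t_0$. The orbit therefore contains a $T$-fixed point $[w]$.

By Lemma 3(a), $\gamma$ is nondegenerate on every $T$-stable complex subspace of $U$. This applies to $\mathbb Cw$ and to the tangent space $\mathfrak gw$. By $G$-invariance the same holds at every point of the cone over the orbit. That cone is connected and open in the Lagrangian cone over $X$, so it is special. This proves (A). ∎
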